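# Exponential ergodicity of dissipative SDEs driven by an arbitrary non-degenerate Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik derived the local Doeblin condition for an SDE with jumps from a non-degeneracy condition **N** and an irreducibility condition **S**. We show that for additive noise and a dissipative drift both conditions can be dropped, in every dimension. It suffices that the noise is not confined to a hyperplane. The Lévy measure may be finite, purely atomic and one-sided. This gives a necessary and sufficient condition on a Lévy process for all dissipative equations driven by it to be exponentially ergodic. We also treat kinetic and asymptotically linear equations with degenerate noise, and we weaken **N** and **S** for general additive equations.

## 1. Introduction

### 1.1 Setting

We consider in $\mathbb R^m$ the equation
$$dX_t=a(X_t)\,dt+dL_t, \tag{1}$$
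where
$$L_t=\gamma t+\Sigma^{1/2}W_t+\int_0^t\!\!\int_{|u|\le1}u\,\tilde\nu(ds,du)+\int_0^t\!\!\int_{|u|>1}u\,\nu(ds,du)$$
is a Lévy process. Here $W$ is a Brownian motion, $\nu$ is an independent Poisson measure with intensity $ds\,\Pi(du)$, and $\tilde\nu$ is the compensated measure. Put
$$\mathcal U=(\operatorname{supp}\Pi\cup\operatorname{Im}\Sigma)\setminus\{0\},\qquad V=\operatorname{span}\mathcal U .$$
We call the elements of $\mathcal U$ *kicks*. We call $L$ *non-degenerate* if $V=\mathbb R^m$, that is, if the law of $L_1$ is not carried by an affine hyperplane.

Throughout, $a$ is continuous and locally one-sided Lipschitz: for each $R$ there is $\kappa_R\ge0$ with
$$\langle a(x)-a(x'),x-x'\rangle\le\kappa_R|x-x'|^2,\qquad |x|,|x'|\le R .$$
Every locally Lipschitz drift qualifies. We write $\alpha_R=\max_{|x|\le R}|a(x)|$.

Let $w$ be a càdlàg path, with $w_0\ne0$ allowed. By Carathéodory's theorem and Gronwall's lemma, the equation $x_t=x+\int_0^ta(x_s)ds+w_t$ has a unique solution $\Phi_t(x,w)$ up to explosion. Let $P_t(x,E)$ be the probability that $\Phi_t(x,L)$ exists and lies in $E$.

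The standard recurrence assumptions are
$$\limsup_{|x|\to\infty}\frac{\langle a(x),x\rangle}{|x|^2}<0, \tag{2}$$
$$\int_{|u|>1}|u|^p\,\Pi(du)<\infty\quad\text{for some }p>0. \tag{3}$$

### 1.2 Known results

Kulik [K, Theorem 1.1] obtains exponential ergodicity from a Lyapunov condition and the local Doeblin condition:

**LD.** For every $R$ there is $T$ with $\inf_{|x|,|x'|\le R}\,(P_T(x,\cdot)\wedge P_T(x',\cdot))(\mathbb R^m)>0$.

His main result [K, Theorem 1.3] derives **LD** from two conditions. For (1), with $\Sigma=0$ and $a\in C^1$ of linear growth, they read as follows. Let $\mathcal E_s^t$ be the fundamental matrix of $\dot y=\nabla a(X_t)y$.

**N.** For some starting point $x_*$ and some $T$, the vectors $\mathcal E_\tau^T[a(X_\tau)-a(X_{\tau-})]$, $0<\tau<T$, span $\mathbb R^m$ with positive probability.

**S.** For every $R$ there is $t$ with $x_*\in\operatorname{supp}P_t(x,\cdot)$ for all $|x|\le R$.

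For $m=1$ he deduces that (2), (3) and $\Pi\ne0$ imply exponential ergodicity [K, Proposition 0.1]. For $m\ge2$ his sufficient conditions for **N** require arbitrarily small jumps. Those for **S** require either such jumps or the solution of a control problem [K, Section 4].

The best later result we know under (2) is due to Liang, Majka and Wang [LMW, Theorem 1.1], who extend [M, LW]. They prove exponential ergodicity for one-sided Lipschitz drifts, assuming (3) with $p=1$ and
$$\inf_{|x|\le r}\,(\Pi\wedge(\delta_x*\Pi))(\mathbb R^m)>0\quad\text{for some }r>0. \tag{4}$$
They note that smaller moments suffice for total variation. Condition (4) fails for every purely atomic $\Pi$. For $m\ge2$ it also fails for every noise with independent coordinates. Stable and stable-like noises are treated, with rougher drifts, in [PSXZ, XZ].

The results we know for nonlinear equations with $V\neq\mathbb R^m$ also restrict $\Pi$. Nersesyan and Raquépas [NR] assume controllability and compound Poisson noise with a continuous positive jump density. For kinetic equations, Bao and Wang [BW] use an overlap condition like (4). Batisse, Guillin, Nectoux and Wu [BGNW] prove exponential ergodicity for rotationally invariant stable noise.

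### 1.3 New results

**Theorem 1.** *Let $L$ be non-degenerate and satisfy (3). For every drift satisfying (2), equation (1) is non-explosive and has a unique invariant probability measure $\pi$. There are $C,\lambda>0$ such that*
$$\sup_{|f|\le1+|\cdot|^p}|P_tf(x)-\pi(f)|\le C(1+|x|^p)e^{-\lambda t},\qquad x\in\mathbb R^m,\ t\ge0 .$$

*Conversely, let $a(x)=-x$. Suppose there are $\lambda>0$ and a probability measure $\pi$ with $\|P_t(x,\cdot)-\pi\|_{\rm var}=O(e^{-\lambda t})$ for every $x$. Then $L$ is non-degenerate and satisfies (3).*

So Kulik's one-dimensional statement holds in all dimensions, (4) is not needed, and the assumptions on the noise cannot be weakened. For example, $m$ independent Poisson processes make every drift satisfying (2) exponentially ergodic, whatever its sinks or attractors.

Theorem 1 rests on the following strengthening of **LD**.

**M.** For every $R$ and all sufficiently large $T$, there are a ball $B$ and $c>0$ with $P_T(x,\cdot)\ge c\,\mathrm{Leb}|_B$ for all $|x|\le R$.

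To prove **M** we need no moments and much less than (2). Write $\|w\|_T=\sup_{t\le T}|w_t|$. Every Lévy process has a vector $b$ such that
$$\mathsf P\Big(\sup_{t\le T}|L_t-bt|<\varepsilon\Big)>0\quad\text{for all }T,\varepsilon>0 \tag{5}$$
(Lemma 5). Fix any such $b$. For a compound Poisson process, $b=0$. Our dissipativity condition is:

**D.** The solutions $\varphi_t(x)$ of $\dot x=a(x)+b$ exist for all $t\ge0$, and there is $R_1$ such that $\liminf_{t\to\infty}|\varphi_t(x)|<R_1$ for every $x$.

**Theorem 2.** *Condition **M** holds in each of the following cases.*

*(a) $V=\mathbb R^m$ and **D** holds.*

*(b) $\mathbb R^m=\mathbb R^k\times\mathbb R^n$, $V=\{0\}\times\mathbb R^n$, **D** holds, and*
$$a(q,v)=\big(\Lambda v+o(|v|),\ o(|v|^2)\big)\quad\text{as }|v|\to\infty,$$
*locally uniformly in $q$, where $\Lambda:\mathbb R^n\to\mathbb R^k$ is linear and onto.*

*(c) $a(x)=Ax+o(|x|)$ as $|x|\to\infty$, where $A$ is invertible and $V+AV+\dots+A^{m-1}V=\mathbb R^m$.*

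**Corollary 3.** *Under (3), the following equations are exponentially ergodic in total variation.*

*(i) The Langevin equation $dq=v\,dt$, $dv=-(\beta v+\nabla U(q))dt+dL'$. Here $L'$ is any non-degenerate Lévy process in $\mathbb R^n$, $\beta>0$, $0\le U\in C^2$, and $\langle q,\nabla U(q)\rangle\ge c(U(q)+|q|^2)-C$ for some $c,C>0$.*

*(ii) The equations of Theorem 2(c), when all eigenvalues of $A$ have negative real part.*

Finally, we strengthen the additive case of [K, Theorem 1.3] without any structural assumption on the drift. On càdlàg paths on $[0,T]$ use the separable metric
$$d_T(w,w')=\int_0^T|w_t-w'_t|\,dt+|w_T-w'_T| .$$
Call a path $z$ *possible* if there is $H_0$ such that $\mathsf P(\|L\|_T\le H_0,\ d_T(L,z)<\delta)>0$ for every $\delta>0$. By (5), the path $z_t=bt$ is possible. Given kicks $u_1,\dots,u_K$, not necessarily distinct, and $\tau\in[0,T]^K$, put
$$h_\tau(t)=\sum_{j=1}^Ku_j\mathbf 1\{t\ge\tau_j\}.$$

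**Theorem 4.** *Condition **M** holds if some point $x_*$ has the following two properties.*

**N′.** *For some $T$, some possible path $z$ and some kicks $u_1,\dots,u_m$, the points $\Phi_T(x_*,z+h_\tau)$, $\tau\in(0,T)^m$, form a set of positive Lebesgue measure.*

**S′.** *For every $x$ and every neighbourhood $O$ of $x_*$, there is $t$ with $P_t(x,O)>0$.*

*In the setting of [K], **N** implies **N′** and **S** implies **S′**.*

All our results concern additive noise. Section 7 shows that Theorem 1 is false for uniformly elliptic multiplicative noise. Unlike the coupling method, our proof does not give explicit rates.

### 1.4 Method

Take $N$ copies of each of $m$ linearly independent kicks. Move them, one after another, from the end of a long time interval to its beginning. A kick at the end shifts the endpoint by its full size, whereas dissipation forgets all the kicks at the beginning. At most $m$ kicks are ever in transit. The endpoint is therefore an affine function of the numbers of kicks moved, up to an error that does not depend on $N$. By Brouwer's theorem it covers a ball, and this ball is the same for all starting points. This gives smoothing and irreducibility at once.

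Using jump times as the source of smoothing is the method of [K]. For linear equations it is combined with a rank condition in [BK]. Covering a ball in a way that is stable under uniform perturbations is the idea of solid controllability [AKSS, NR]. Lemma 5 is due to Simon [Si]. The passage from accessibility to **M** in Section 6 is standard; compare [BLMZ].

## 2. Three lemmas

**Lemma 5.** *There is $b\in\mathbb R^m$ satisfying (5).*

*Proof.* With positive probability, on $[0,T]$ the Brownian part is uniformly small and there is no jump larger than $1$. This event is independent of the small jumps, and $\gamma$ can be added to $b$. So assume that $\gamma=0$, $\Sigma=0$, and $\Pi$ is carried by the closed unit ball.

Let $V_1$ be the subspace $\{v:\int|\langle v,u\rangle|\,\Pi(du)<\infty\}$, and put $b=-\int\mathrm{pr}_{V_1}u\,\Pi(du)$. For measurable $f:\mathbb R^m\to[0,2]$ equal to $1$ near $0$, put
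$$M_1(f)=\int(f(u)-1)u\,\Pi(du),\qquad M_2(f)=\int f(u)|u|^2\,\Pi(du).$$
Change the intensity of $\nu$ on $[0,T]$ to $dt\,f(u)\Pi(du)$. Only a part of finite intensity is affected, so the new law is absolutely continuous with respect to the old one. Under the new law, $L_t-tM_1(f)$ is a martingale with second moment $tM_2(f)$. By Doob's inequality, it suffices to show that $(b,0)$ lies in the closure of the convex set $\{(M_1(f),M_2(f))\}$.

By the separation theorem, we must check that for all $(v,\theta)\in\mathbb R^m\times\mathbb R$,
$$\sup_f\,[\langle v,M_1(f)\rangle+\theta M_2(f)]\ge\langle v,b\rangle .$$
If $v\in V_1$, take $f=\mathbf 1\{|u|\le\delta\}$. The bracket tends to $\langle v,b\rangle$ as $\delta\to0$. If $v\notin V_1$, take $f=1+\operatorname{sgn}\langle v,u\rangle\,\mathbf 1\{|u|>\delta\}$. Then $M_2(f)$ stays bounded and the bracket tends to $+\infty$. ∎

**Lemma 6.** *(a) For all $T,H,\eta>0$ there is $\delta>0$ with the following property. Suppose $w$, $w'$ and $\Phi(x,w)$ are bounded by $H$ on $[0,T]$, $|x-x'|\le\delta$, and $d_T(w,w')\le\delta$. Then $\Phi(x',w')$ exists on $[0,T]$, is bounded by $3H+1$, and satisfies $|\Phi_T(x',w')-\Phi_T(x,w)|\le\eta$.*

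*(b) Suppose $\Phi(x,w)$ and $\Phi(x,w')$ are bounded by $H$ on $[0,T]$. Let $w'-w=e+g$, where $e$ vanishes at $T$ and outside a set $I$, and $g$ is absolutely continuous with $g_0=0$. Then*
$$|\Phi_T(x,w')-\Phi_T(x,w)|\le \exp(\kappa_HT)\big(2\alpha_H\mathrm{Leb}(I)+\|\dot g\|_{L^1}\big).$$

*Proof.* Denote the two solutions by $x_t$ and $x'_t$.

(a) Put $e=w'-w$ and $D_t=x'_t-x_t-e_t$. Then $|D_0|\le\delta$ and $\dot D_t=a(x'_t)-a(x_t)$. As long as $|D_t|\le1$ we have $|x'_t|\le3H+1$. With $\kappa=\kappa_{3H+1}$ and $\alpha=\alpha_{3H+1}$, it follows that
$$\tfrac12\tfrac d{dt}|D|^2\le\kappa|D+e|^2+2\alpha|e|\le2\kappa|D|^2+(4\kappa H+2\alpha)|e| .$$
For $\delta\le1$, Gronwall's lemma gives $|D|^2\le C(T,H)\delta$. So for small $\delta$, $|D|$ never reaches $1$, and $|x'_T-x_T|\le|D_T|+\delta\le\eta$.

(b) Put $D_t=x'_t-x_t-e_t$. Then $D_0=0$ and $\dot D_t=a(x'_t)-a(x_t)+\dot g_t$. Outside $I$ we have $D_t=x'_t-x_t$. Hence almost everywhere
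$$\tfrac d{dt}|D|\le\kappa_H|D|+2\alpha_H\mathbf 1_I+|\dot g| .$$
Gronwall's lemma gives the stated bound for $\|D\|_T$, and $D_T=x'_T-x_T$. ∎

By (a) and Fatou's lemma, $x\mapsto P_t(x,O)$ is lower semicontinuous for open $O$.

Let $Q\subset\mathbb R^m$ be a compact box with centre $s^0$ and side lengths $\ell_i>0$. A point $y$ is a *stable value* of a continuous map $F:Q\to\mathbb R^m$ if every continuous $G:Q\to\mathbb R^m$ uniformly close enough to $F$ takes the value $y$.

**Lemma 7.** *Let $S$ be an affine bijection of $\mathbb R^m$. If $|(S^{-1}F(s))_i-s_i|<\ell_i/2$ for all $s\in Q$ and all $i$, then $S(s^0)$ is a stable value of $F$.*

*Proof.* By compactness, the inequalities persist for $G$ close to $F$. Then $s\mapsto s^0+s-S^{-1}G(s)$ maps $Q$ into itself. By Brouwer's theorem it has a fixed point, and there $G(s)=S(s^0)$. ∎

## 3. From stable values to a minorization

**Proposition 8.** *Let $z$ be a possible path on $[0,T]$, let $u_1,\dots,u_K\in\mathcal U$, and let $\tau:Q\to[0,T]^K$ be continuous. Suppose that*
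$$F(s)=\Phi_T(\bar x,z+h_{\tau(s)})$$
*exists for all $s\in Q$ and has a stable value $y$. Then there are $c,r>0$ such that*
$$P_t(x,\cdot)\ge c\,\mathrm{Leb}|_{B(y,r)}\qquad\text{for }|x-\bar x|<r,\ \ t\in[T,T+r].$$

Note that $\tau\mapsto h_\tau$ is continuous for $d_T$ on all of $[0,T]^K$, including the points where kicks coincide or occur at $0$ or $T$. So $F$ is continuous by Lemma 6(a).

*Proof.* **Step 1: constants.** Choose $\eta\in(0,\frac12)$ so that every continuous $G$ with $\|G-F\|_\infty\le4\eta$ takes the value $y$. Adding constants to $G$ shows that, for continuous $G$,
$$\|G-F\|_\infty\le3\eta\quad\Longrightarrow\quad B(y,\eta)\subset G(Q). \tag{6}$$
By Lemma 6(a) and compactness of $Q$, the solutions $\Phi(\bar x,z+h_{\tau(s)})$ are uniformly bounded. Let $H_0$ be as in the definition of a possible path. Choose $H$ larger than the uniform bound and larger than $H_0+\|z\|_T+\sum_j(|u_j|+1)$. Take $\delta$ from Lemma 6(a).

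**Step 2: perturbed kicks.** Order the kicks so that $u_j\in\operatorname{supp}\Pi$ for $j\le J$ and $u_j=\Sigma^{1/2}v_j$ for $j>J$. Let $0<\varepsilon<\min(1,T,|u_1|,\dots,|u_K|)$. For $j\le J$ put $\Gamma_j=B(u_j,\varepsilon)$, so that $0<\Pi(\Gamma_j)<\infty$. Let $\Gamma=\bigcup_{j\le J}\Gamma_j$.

By approximation and truncation, choose a Lipschitz map $\hat\tau:Q\to[0,T-\varepsilon]^K$ with $|\hat\tau_j-\tau_j|\le2\varepsilon$. Put
$$\chi(t)=\min(1,\max(0,t)).$$
For $s\in Q$, $\theta\in[0,\varepsilon]^J$ and $\xi\in\prod_{j\le J}\Gamma_j$, define
$$f^s_t=\sum_{j>J}v_j\,\chi\Big(\frac{t-\hat\tau_j(s)}{\varepsilon}\Big),\qquad h^{s,\theta,\xi}_t=\sum_{j\le J}\xi_j\mathbf 1\{t\ge\hat\tau_j(s)+\theta_j\}+\Sigma^{1/2}f^s_t .$$
These paths are constant on $[T,\infty)$. Uniformly in $s,\theta,\xi$ we have $d_T(h^{s,\theta,\xi},h_{\tau(s)})=O(\varepsilon)$. Fix $\varepsilon$ so that this distance is at most $\delta/2$.

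**Step 3: a pathwise bound.** Let $Z=\nu([0,T]\times\Gamma)$. Consider the event
$$\Omega_0=\Big\{\|L\|_T\le H_0,\ \ d_T(L,z)<\tfrac\delta2,\ \ \|W\|_T\le n_0,\ \ Z\le n_0,\ \ \sup_{t\le r}|L_{T+t}-L_T|\le\eta\Big\}.$$
Its last condition is independent of the others. So $\mathsf P(\Omega_0)>0$ for large $n_0$ and small $r$. Fix such $n_0$ and $r$, with $r\le\min(\delta,\eta)$ and $r\alpha_{3H+2}\le\eta$.

Let $|x-\bar x|<r$ and $t\in[T,T+r]$. Fix $\theta$, $\xi$ and a point of $\Omega_0$, and put
$$G(s)=\Phi_t(x,L+h^{s,\theta,\xi}).$$
By Lemma 6(a), this solution is bounded by $3H+1$ on $[0,T]$, and at time $T$ it is within $\eta$ of $F(s)$. On $[T,T+r]$ it moves by at most $2\eta<1$. So it is bounded by $3H+2$, and $\|G-F\|_\infty\le3\eta$.

The jump parts of $h^{s,\theta,\xi}$ and $h^{s',\theta,\xi}$ differ on a set of measure at most $\sum_{j\le J}|\hat\tau_j(s)-\hat\tau_j(s')|$. Also,
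$$\|\dot f^s-\dot f^{s'}\|_{L^1}\le2\varepsilon^{-1}\sum_{j>J}|v_j|\,|\hat\tau_j(s)-\hat\tau_j(s')| .$$
By Lemma 6(b), $G$ is Lipschitz with a non-random constant $C_1$ independent of $x,t,\theta,\xi$.

Let $E\subset B(y,\eta)$ be a Borel set. By (6), $E=G(G^{-1}E)$. A $C_1$-Lipschitz map increases Lebesgue measure by a factor of at most $C_1^m$. Hence, with $\Psi(w)=\mathbf 1\{\Phi_t(x,w)\in E\}$,
$$\int_Q\Psi(L+h^{s,\theta,\xi})\,ds\ge C_1^{-m}\,\mathrm{Leb}(E)\qquad\text{on }\Omega_0. \tag{7}$$

**Step 4: the cost of the kicks.** Fix $s\in Q$ and write $L^s=L+\Sigma^{1/2}f^s$. The Cameron–Martin formula gives
$$\mathsf E\Psi(L)=\mathsf E\Big[\Psi(L^s)\exp\Big(-\int\dot f^s\,dW-\tfrac12\int|\dot f^s|^2\Big)\Big].$$
The stochastic integral equals $\varepsilon^{-1}\sum_{j>J}\langle v_j,W_{\hat\tau_j(s)+\varepsilon}-W_{\hat\tau_j(s)}\rangle$. So on $\Omega_1=\{\|W\|_T\le n_0\}$ the exponential is at least a constant $c_1>0$ independent of $s$.

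Next apply the multivariate Mecke formula [LP, Theorem 4.4] to $\nu$, conditionally on $W$. It states that, for measurable $\Theta\ge0$,
$$\mathsf E\big[Z(Z-1)\cdots(Z-J+1)\,\Theta(\nu)\big]=\int_{([0,T]\times\Gamma)^J}\mathsf E\,\Theta\Big(\nu+\sum_{j}\delta_{(t_j,\xi_j)}\Big)\prod_jdt_j\,\Pi(d\xi_j).$$
Take $\Theta=\Psi(L^s)\mathbf 1_{\Omega_1}\mathbf 1\{Z\le n_0+J\}$. The left side is at most $(n_0+J)^Jc_1^{-1}\mathsf E\Psi(L)$.

On the right side, the added atoms increase $Z$ by $J$ and add $\sum_j\xi_j\mathbf 1_{[t_j,\infty)}$ to $L$. Restrict the integral to $t_j\in\hat\tau_j(s)+[0,\varepsilon]$ and $\xi_j\in\Gamma_j$, and restrict the expectation to $\Omega_0$. This gives
$$P_t(x,E)=\mathsf E\Psi(L)\ge\frac{c_1}{(n_0+J)^J}\iint\mathsf E\big[\mathbf 1_{\Omega_0}\Psi(L+h^{s,\theta,\xi})\big]\,d\theta\,\Pi^{\otimes J}(d\xi).$$
(If $J=0$, the Mecke step and the integrals are absent.)

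Finally, average over $s\in Q$ and use Fubini's theorem and (7). We obtain $P_t(x,E)\ge c\,\mathrm{Leb}(E)$, where
$$c=\frac{c_1\,\varepsilon^J\,\mathsf P(\Omega_0)\prod_{j\le J}\Pi(\Gamma_j)}{(n_0+J)^J\,C_1^m\,\mathrm{Leb}(Q)}>0. \qquad ∎$$

## 4. Proof of Theorem 2

In this section $z_t=bt$, so between kicks the solution follows the flow $\varphi$. For given $R$ and all large $T$, we will find one point $y$ that is a stable value for every starting point $|x|\le R$. Proposition 8 and a finite cover of $\{|x|\le R\}$ then give **M**.

### 4.1 Relays and forgetting

Let $u\in\mathcal U$, $N\in\mathbb N$, $t_0\in[0,T)$ and $s\in[0,N]$. The *relay* $\mathcal R(u,N,t_0;s)$ consists of $N$ kicks equal to $u$, at the times
$$t_0+(T-t_0)\,\chi(j-s),\qquad j=1,\dots,N .$$
These times are continuous in $s$. Exactly $\lfloor s\rfloor$ kicks occur at $t_0$, and exactly $N-\lceil s\rceil$ occur at $T$. At most one occurs in between.

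**Lemma 9.** *Assume **D**, and fix $n\in\mathbb N$ and $\ell>0$. There are a constant $R_*$ and a positive function $T_0$ with the following property. Let $T\ge T_0(R)$ and $|x_0|\le R$. Suppose $(x_t)_{0\le t<T}$ follows $\varphi$, except for at most $n$ jumps in $(0,T)$, each of size at most $\ell$. Then $|x_{T-}|\le R_*$.*

The point is that $R_*$ does not depend on $R$.

*Proof.* By continuity and compactness, for every $r$ there is $t(r)\geq 1$ such that every orbit starting in $\{|x|\le r\}$ visits the open ball $B(0,R_1)$ during $[1,t(r)]$. Apply this repeatedly with $r=R_1$. An orbit starting in $B(0,R_1)$ is then bounded for all time by
$$R_0=\max\{|\varphi_t(x)|:|x|\le R_1,\ 0\le t\le t(R_1)\}.$$
Hence $|\varphi_t(x)|\le R_0$ whenever $|x|\le r$ and $t\ge t(r)$. In particular,
$$\omega(r)=\sup\{|\varphi_t(x)|:t\ge0,\ |x|\le r+\ell\}$$
is finite. It is nondecreasing, and $\omega(r)\ge r$.

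The jumps cut $[0,T)$ into at most $n+1$ intervals. So the whole path is bounded by the iterate $R'=\omega^{\circ(n+1)}(R)$. Put $T_0(R)=(n+1)\,t(R')$. One of the intervals has length at least $t(R')$. At its right end, the left limit of the path has norm at most $R_0$. At most $n$ jumps follow, so $|x_{T-}|\le R_*:=\omega^{\circ n}(R_0)$. ∎

### 4.2 Case (a)

Choose a basis $u_1,\dots,u_m\in\mathcal U$ of $\mathbb R^m$. Put $\ell=\sum_i|u_i|$, and take $R_*$ and $T_0$ from Lemma 9 with $n=m$. For $s\in Q=[0,N]^m$, apply all the relays $\mathcal R(u_i,N,0;s_i)$, $i\le m$. Let $F(s)=x_T$ be the endpoint of the solution started at $x$, where $|x|\le R$.

After the kicks at time $0$, the state has norm at most $R+N\ell$. At most one kick from each relay occurs in $(0,T)$. So $|x_{T-}|\le R_*$ for $T\ge T_0(R+N\ell)$. Since $x_T=x_{T-}+\sum_i(N-\lceil s_i\rceil)u_i$, we get
$$|F(s)-S(s)|\le R_*+\ell,\qquad\text{where } S(s)=\sum_i(N-s_i)u_i .$$
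The bound does not depend on $N$. Fix $N$ so large that every vector of norm at most $R_*+\ell$ has coordinates of modulus less than $N/2$ in the basis $(u_i)$. By Lemma 7, $y=\frac N2\sum_iu_i$ is a stable value of $F$. This point does not depend on $x$. ∎

### 4.3 Case (b)

Write $a+b=(g,f)$ and identify $V$ with $\mathbb R^n$. The hypothesis gives
$$\varepsilon g(q,v/\varepsilon)\to\Lambda v,\qquad\varepsilon^2f(q,v/\varepsilon)\to0\qquad(\varepsilon\to0), \tag{8}$$
uniformly on bounded sets.

Choose a basis $u_1,\dots,u_n\in\mathcal U$ of $V$, ordered so that $\Lambda u_1,\dots,\Lambda u_k$ is a basis of $\mathbb R^k$. Put $\ell=\sum_i|u_i|$ and take $R_*$ and $T_0$ from Lemma 9. Fix $\rho$ so large that every vector in $\mathbb R^k$ of norm at most $R_*+1$ has coordinates of modulus less than $\rho/2$ in the basis $(\Lambda u_i)_{i\le k}$.

We will choose an integer $N'$ and then an integer $N$. Put $\varepsilon=\rho/N'$, and let $T\ge T_0(R+N\ell)+\varepsilon$. For $(r,s)\in Q=[0,\rho]^k\times[0,N]^n$, apply the relays
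$$\mathcal R(u_i,N,0;s_i),\ \ i\le n,\qquad\text{and}\qquad\mathcal R(u_i,N',T-\varepsilon;r_i/\varepsilon),\ \ i\le k .$$
For every starting point $|x|\le R$, Lemma 9 gives $|x_{(T-\varepsilon)-}|\le R_*$.

Put $\bar u=\sum_{i\le k}r_iu_i$, so that $|\bar u|\le\rho\ell$. For $T-\varepsilon\le t<T$, the sum of the kicks in $[T-\varepsilon,t]$ is within $2\ell$ of $\bar u/\varepsilon$. Rescale by setting $\tilde q_t=q_{T-\varepsilon+\varepsilon t}$ and $\tilde v_t=\varepsilon v_{T-\varepsilon+\varepsilon t}$ for $0\le t<1$. Then $|\tilde q_0|\le R_*$, and
$$\tilde q_t=\tilde q_0+\int_0^t\varepsilon g(\tilde q,\tilde v/\varepsilon),\qquad\Big|\tilde v_t-\bar u-\int_0^t\varepsilon^2f(\tilde q,\tilde v/\varepsilon)\Big|\le\varepsilon(R_*+2\ell).$$

Consider the region $\{|\tilde q|\le R_*+\|\Lambda\|\rho\ell+2,\ |\tilde v|\le\rho\ell+2\}$. Up to and including the first exit time from it, (8) gives
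$$\tilde v_t=\bar u+o(1),\qquad\tilde q_t=\tilde q_0+t\Lambda\bar u+o(1)\qquad(N'\to\infty).$$
The errors are uniform in $t,r,s,N,T$ and $x$. Fix $N'$ so that both are at most $1$. Then no exit occurs, and the solution exists on $[0,T]$. Adding the kicks at time $T$, we get
$$\Big|q_T-\sum_{i\le k}r_i\Lambda u_i\Big|\le R_*+1,\qquad\Big|v_T-\sum_{i\le n}(N-s_i)u_i\Big|\le\frac{\rho\ell+1}{\varepsilon}+N'\ell+\ell .$$
The second bound does not depend on $N$. So for large $N$, Lemma 7 applies with
$$S(r,s)=\Big(\sum_{i\le k}r_i\Lambda u_i,\ \sum_{i\le n}(N-s_i)u_i\Big).$$
The resulting stable value does not depend on $x$. ∎

### 4.4 Case (c)

Fix any $T>0$. The vectors $(e^{tA}-I)u$, with $0<t\le T$ and $u\in\mathcal U$, span $\mathbb R^m$. Indeed, suppose a vector is orthogonal to all of them. Differentiating at $t=0$ shows that it is orthogonal to $AV+\dots+A^mV=A\mathbb R^m=\mathbb R^m$.

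Choose a basis $\zeta_i=(e^{t_iA}-I)u_i$, $i\le m$, from these vectors. For $s\in[0,N]^m$, apply the relays $\mathcal R(u_i,N,T-t_i;s_i)$, and let $F(s)=x_T$.

The drift has linear growth, so the solution exists and is $O(N)$ on $[0,T]$. Hence $a(x_t)+b-Ax_t=o(N)$ as $N\to\infty$. These estimates are uniform in $t$, $s$ and $|x|\le R$. In the variation of constants formula, a kick $u$ at time $\tau$ contributes $e^{(T-\tau)A}u$. Therefore, uniformly,
$$F(s)=N\sum_iu_i+\sum_is_i\zeta_i+o(N).$$
For large $N$, Lemma 7 applies with $S(s)=N\sum_iu_i+\sum_is_i\zeta_i$. Again the stable value does not depend on $x$. ∎

## 5. Exponential ergodicity

We use Harris' theorem in the following form [HM]. Let $P$ be a Markov kernel, and let $\phi\ge0$ satisfy $P\phi\le\frac12\phi+C_2$ with $C_2>0$. Suppose that the measures $P(x,\cdot)$, for $\phi(x)\le5C_2$, dominate a common nonzero measure. Then $P$ has a unique invariant probability measure $\pi$, and $\pi(\phi)<\infty$. Moreover, there are $C$ and $\vartheta<1$ such that $|P^jf-\pi(f)|\le C\vartheta^j(1+\phi)$ for all $j$ and all $|f|\le1+\phi$.

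**Lemma 10.** *Assume (3), and let $L$ take values in a subspace $V_0$. Let $\psi\ge1$ be a $C^2$ function that tends to infinity at infinity. Suppose its first and second derivatives along $V_0$ are bounded, and*
$$\limsup_{|x|\to\infty}\frac{\langle a,\nabla\psi\rangle}{\psi}<0 .$$
*Then **D** holds and (1) is non-explosive. If **M** also holds, there is a unique invariant probability measure $\pi$, and for some $C,\lambda>0$,*
$$\sup_{|f|\le\psi^p}|P_tf(x)-\pi(f)|\le C\psi(x)^pe^{-\lambda t}.$$

*Proof.* By (5), $b\in V_0$. So $\langle a+b,\nabla\psi\rangle\le-1$ outside a compact set, which gives **D**.

Put $\phi=\psi^p$. The generator of (1) is $\langle a,\nabla\rangle+\mathcal L$, where $\mathcal L$ is the generator of $L$. We claim that $\mathcal L\phi=o(\phi)$ at infinity.

For $u\in V_0$ we have $|\psi(x+u)-\psi(x)|\le C|u|$. So for $|u|\le1$, the first and second derivatives of $\phi$ along $V_0$ at $x+u$ are $O(\psi(x)^{p-1})$. This handles the drift, the Gaussian part and the small jumps of $L$. For the large jumps, the ratio $\phi(x+u)/\phi(x)$ tends to $1$ as $|x|\to\infty$ and is at most $(1+C|u|)^p$. By (3) and dominated convergence, the claim follows.

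The function $\mathcal L\phi$ is also locally bounded. Hence $\langle a,\nabla\phi\rangle+\mathcal L\phi\le-\lambda_0(\phi-C_2)$ for some $\lambda_0,C_2>0$. Itô's formula, localization and Fatou's lemma give non-explosion and
$$P_t\phi\le e^{-\lambda_0t}\phi+C_2. \tag{9}$$

The set $\{\phi\le5C_2\}$ is bounded. By **M** and (9), Harris' theorem applies to $P_T$ for large $T$. Each $\pi P_t$ is $P_T$-invariant, so $\pi P_t=\pi$. For $t=jT+s$ with $0\le s<T$, write $P_tf-\pi(f)=P_s(P_{jT}f-\pi(f))$ and use (9). ∎

**Proof of Theorem 1.** For the direct part, apply Lemma 10 with $\psi=(1+|x|^2)^{1/2}$ and $V_0=\mathbb R^m$. Condition **M** holds by Theorem 2(a).

For the converse, let $a(x)=-x$. Suppose $0\ne v\perp V$. Then
$$\langle v,X_t\rangle=e^{-t}\langle v,x\rangle+(1-e^{-t})\langle v,\gamma\rangle .$$
So $P_t(0,\cdot)$ and $P_t(v,\cdot)$ are mutually singular for all $t$, a contradiction. Thus $V=\mathbb R^m$.

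Let $\mu_t=P_t(0,\cdot)$. The limit $\pi$ is invariant, so the characteristic functions satisfy $\hat\pi(\xi)=\hat\pi(e^{-t}\xi)\hat\mu_t(\xi)$. On a small ball around $0$ we therefore have $|\hat\mu_t|\ge|\hat\pi|\ge\frac12$. On this ball,
$$|1-\hat\pi(e^{-t}\xi)|\le2|\hat\mu_t(\xi)-\hat\pi(\xi)|\le Ce^{-\lambda t}.$$
So $|1-\hat\pi(\xi)|=O(|\xi|^\lambda)$ near $0$. The truncation inequality for characteristic functions gives $\pi(|x|>r)=O(r^{-\lambda})$.

Let $0<p<\lambda$ and let $X$ be stationary. Then
$$\int_0^1e^{s-1}dL_s=X_1-e^{-1}X_0$$
has a finite $p$-th moment. This variable is infinitely divisible. Its Lévy measure is the image of $\mathbf 1_{[0,1]}ds\,\Pi(du)$ under $(s,u)\mapsto e^{s-1}u$. An infinitely divisible law has a finite $p$-th moment if and only if its Lévy measure does outside the unit ball [Sa, Theorem 25.3]. This gives (3). ∎

**Proof of Corollary 3.** (i) Take $V_0=\{0\}\times\mathbb R^n$ and
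$$\psi^2=1+4U(q)+|v|^2+|v+\beta q|^2 .$$
The first and second $v$-derivatives of $\psi$ are bounded, and
$$\langle a,\nabla\psi^2\rangle=-2\beta|v|^2-2\beta\langle q,\nabla U(q)\rangle\le-c'\psi^2+C'$$
with $c'>0$. Apply Lemma 10 and Theorem 2(b).

(ii) Take $\psi^2=1+\langle x,Gx\rangle$, where $G$ is the positive definite solution of $A^{\!\top}G+GA=-I$. Apply Lemma 10 and Theorem 2(c). ∎

## 6. Proof of Theorem 4

**N′ and S′ imply M.** By Lemma 6, the map $F(\tau)=\Phi_T(x_*,z+h_\tau)$ is defined on an open subset of $(0,T)^m$ and is locally Lipschitz. Its image has positive measure. By Rademacher's theorem and the area formula, $F$ has an invertible derivative at some point $\tau^0$.

Apply Lemma 7 on a small cube centred at $\tau^0$, taking for $S$ the first-order Taylor polynomial of $F$. It shows that $y=F(\tau^0)$ is a stable value. Take $r$ from Proposition 8, and put $O=B(x_*,r)$ and $\mu=\mathrm{Leb}|_{B(y,r)}$.

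Call $t$ *good* if there is $c_t>0$ with $P_t(x,\cdot)\ge c_t\mu$ for all $x\in O$. Every $t\in[T,T+r]$ is good. By **S′** at $y$ and lower semicontinuity, $(\mu P_{t_0})(O)>0$ for some $t_0$. So if $t$ and $t'$ are good, then $t+t_0+t'$ is good. Since the good times contain an interval, all large times are good.

By **S′**, lower semicontinuity and compactness, the ball $\{|x|\le R\}$ is covered by finitely many sets $\{x:P_{t_i}(x,O)>\delta_i\}$ with $\delta_i>0$. For large $t$, all the times $t-t_i$ are good. The Markov property now gives **M**.

**N implies N′.** The possible paths form the union, over $H_0\in\mathbb N$, of the $d_T$-supports of the measures $\mathsf P(L\in\cdot\,,\ \|L\|_T\le H_0)$. By separability, $L$ is almost surely possible. By the Mecke formula, the expected number of $m$-tuples of distinct jumps whose deletion leaves a path that is not possible is then zero. Also, almost surely all jumps lie in $\operatorname{supp}\Pi$.

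Under **N** we can therefore find a realization $L=z+h_\tau$ with $z$ possible, kicks $u_1,\dots,u_m\in\mathcal U$ and distinct times $\tau_j\in(0,T)$, such that the following holds. The solution $x_t$ started at $x_*$ jumps by exactly $u_j$ at $\tau_j$, and the vectors
$$Y_j=\mathcal E_{\tau_j}^T\big[a(x_{\tau_j-}+u_j)-a(x_{\tau_j-})\big],\qquad j\le m,$$
form a basis.

For $\tau'$ near $\tau$, let $x'_t$ be the solution driven by $z+h_{\tau'}$, so that $F(\tau')=x'_T$. Put $e=h_{\tau'}-h_\tau$ and $D_t=x'_t-x_t-e_t$. The proof of Lemma 6(b) gives $\|D\|_T=O(|\tau'-\tau|)$. The function $e$ vanishes outside a set of measure $O(|\tau'-\tau|)$. Since $a\in C^1$,
$$\dot D_t=\nabla a(x_t)D_t+[a(x_t+e_t)-a(x_t)]+\varrho_t,\qquad\|\varrho\|_{L^1}=o(|\tau'-\tau|).$$
If $\tau'_j<\tau_j$, then $e=u_j$ on $[\tau'_j,\tau_j)$, where $x_t$ is close to $x_{\tau_j-}$. If $\tau'_j>\tau_j$, then $e=-u_j$ on $[\tau_j,\tau'_j)$, where $x_t$ is close to $x_{\tau_j-}+u_j$. In both cases, variation of constants gives
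$$F(\tau')-F(\tau)=D_T=-\sum_j(\tau'_j-\tau_j)Y_j+o(|\tau'-\tau|).$$
So $F$ has an invertible derivative at $\tau$. By Lemma 7 it has a stable value, so its image contains a ball. This proves **N′**.

The implication from **S** to **S′** is immediate. ∎

## 7. Two limitations

In both examples $m=2$, and $L$ is a pair of independent Poisson processes.

**Condition D cannot be omitted from Theorem 2(a).** If $a=0$, then $X_t\in x+\mathbb Z^2$, so **LD** fails.

**Theorem 1 fails for multiplicative noise.** Let $p_0=(0,0)$, $p_1=(1,0)$, $p_2=(0,1)$, with indices modulo $3$. Put $p'_j=p_j+(3,0)$. The matrix $\sigma_j$ with columns $p_{j+1}-p_j$ and $p_{j+2}-p_j$ has determinant $1$.

Since $SL_2(\mathbb R)$ is connected, there is a smooth map $\sigma:\mathbb R^2\to SL_2(\mathbb R)$ that equals $I$ outside a compact set and satisfies $\sigma(p_j)=\sigma(p'_j)=\sigma_j$. Let $a$ be smooth, vanish at these six points, and equal $-x$ outside a compact set. The equation
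$$dX_t=a(X_t)\,dt+\sigma(X_{t-})\,dL_t$$
satisfies (2) and (3), and $\sigma$ is uniformly elliptic. Yet the sets $\{p_0,p_1,p_2\}$ and $\{p'_0,p'_1,p'_2\}$ are both invariant. So there are at least two invariant probability measures.
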